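\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{nota}{Remark}
\newtheorem*{note}{Remarks}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Hs}{\mathscr{H}}

\title[Stochastic wave equation with singular drift]{Stochastic Wave Equation with Singular Drift: Critical Exponent, Hitting Time and Waiting Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first time $\tau$ at which the stochastic wave equation on a circle, with repulsive drift $cu^{-\alpha}$ and bounded non degenerate multiplicative white noise, reaches zero. Lin and Mueller proved that $\tau$ is finite with positive probability if $\alpha<1$ and almost surely infinite if $\alpha>3$. They left the range $1\le\alpha\le3$ open. We first establish a pathwise comparison which bounds the drift along suitable characteristics by a small drift of Bessel type. We then deduce that $\p(\tau<\infty)>0$ for every $\alpha\le 3$, which settles the whole range. The last part concerns the critical exponent $\alpha=3$. There, for $C^1$ data, zero cannot be reached before a deterministic positive time, and we show that this time is of order $\sqrt c$.
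\end{abstract}

\maketitle

\section{Preliminaries}
We first fix the equation and recall what is known about its zeros. Our references are \cite{Wal} and \cite{CN} for the stochastic wave equation, and \cite{RY} for stochastic calculus. Let $J>0$, let $\tor=\re/J\mathbb Z$ and let $W$ be a white noise on $\re_+\times\tor$. We consider
\begin{equation}\label{SW}
\partial_t^2u=\partial_x^2u+f(u)+g(u)\dot W,\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1,
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item $f:(0,\infty)\to[0,\infty)$ is bounded and Lipschitz on $[r,\infty)$ for every $r>0$;
\item $g:\re\to[g_0,g_1]$ is Lipschitz, where $0<g_0\le g_1<\infty$;
\item $u_0$ is strictly positive and $1/2$-H\"older, and $u_1$ is bounded and measurable.
\end{itemize}
Three constants will matter:
\[
\underline c=\liminf_{r\downarrow0}r^3f(r),\qquad \overline c=\limsup_{r\downarrow0}r^3f(r),\qquad
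K=\lim_{r\downarrow0}\sup_{0<|x-y|\le r}\frac{|u_0(x)-u_0(y)|}{|x-y|^{1/2}}.
\]
Note that $K=0$ if $u_0$ is $C^1$. All functions, and the noise, are extended periodically to $\re_+\times\re$. The \emph{backward cone} of $z=(t,x)$ is
\[
C(z)=\{(s,y):\ 0\le s\le t,\ |y-x|\le t-s\},
\]
and (\ref{SW}) means that
\begin{equation}\label{mild}
u(z)=w(z)+\frac12\iint_{C(z)}f(u)\,ds\,dy+\frac12\int_{C(z)}g(u)\,dW,
\end{equation}
where
\[
w(t,x)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}u_1(y)\,dy .
\]
Let $u^n$ be the solution with the Lipschitz drift $f_n(r)=f(r\vee1/n)$, and let $\tau_n$ be the first time at which $\min_x u^n(t,x)\le 1/n$. The fields $u^m$, $m\ge n$, agree up to $\tau_n$. They define a positive solution $u$ before the \emph{hitting time} $\tau=\lim_n\tau_n>0$.

The main example is $f(r)=cr^{-\alpha}$ with $c,\alpha>0$. For the heat equation with this drift, Mueller \cite{Mu} and Mueller and Pardoux \cite{MP} showed that zero is avoided when $\alpha>3$ and is reached with positive probability when $\alpha<3$. For $\alpha=3$ and additive noise, Dalang, Mueller and Zambotti \cite{DMZ} found that the answer depends on $c$. The wave equation has no maximum principle, and it is less well understood. To our knowledge the best result is that of Lin and Mueller \cite{LM}, who proved, for $c=1$, that
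\[
\p(\tau<\infty)>0\quad\text{if }\alpha<1,\qquad\qquad \p(\tau<\infty)=0\quad\text{if }\alpha>3.
\]
The range $1\le\alpha\le3$ remained open, even for $g\equiv1$. In this range the equation $u''=cu^{-\alpha}$ never reaches zero, whatever its initial velocity, so it is not enough to push the solution downwards.

We close this gap. For every $c>0$, every length $J$ and all coefficients and data as above, we prove that
\[
\p(\tau<\infty)>0\quad\Longleftrightarrow\quad\alpha\le3 .
\]
If $\alpha<3$, the law of $\tau$ charges every time interval. If $\alpha=3$, zero can be reached however large $c$ is, unlike in the parabolic case, but there is a delay. When $K=0$, the \emph{waiting time} $t_c=\operatorname{ess\,inf}\tau$ satisfies
\[
\frac{\sqrt c}{64\,g_1^2}\le t_c\le C\,\frac{\sqrt c}{g_0^2}
\]
with an absolute constant $C$. These facts follow from Theorems \ref{hit} and \ref{wait}, which involve $f$ only through $\overline c$ and $\underline c$.

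Our starting point is the proof given by Demni (\cite{Dem}, Proposition 1), along the lines of C\'epa and L\'epingle \cite{CL}, that a radial Dunkl process with a small multiplicity reaches the boundary of its Weyl chamber. One projects the process on a single direction and removes the other singular terms thanks to their sign. What remains is dominated by a Bessel process of dimension less than $2$.

Here the direction is a characteristic. To see what this gives, take $g\equiv1$ and $f(r)=cr^{-3}$, and forget the periodicity. Along a characteristic, near time $t$, the solution is a semimartingale with variance $t/2$ per unit time. Its drift is the integral of $f(u)$ along the other characteristic. Suppose that, at distance $b$ in the past on that other characteristic, the solution exceeds its present value by $\vartheta\sqrt b$. Then the drift is at most
\begin{equation}\label{motiv}
\int_0^\infty\frac{c\,db}{(u+\vartheta\sqrt b)^3}=\frac{c}{\vartheta^2u},
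\end{equation}
which is the drift of a Bessel process of dimension $1+4c/(\vartheta^2t)$. This is less than $2$ for large $t$.

This computation is only a motivation. No fixed characteristic has the required growth at all scales, and the drift erodes that growth as $u$ decreases. We therefore choose both characteristics together, scale after scale, once the noise is known, and we carry out the comparison path by path. This is done in Section 2. Section 3 shows that the noise allows such a choice, Section 4 bounds $\tau$ from below, and Section 5 returns to power drifts.

Several classical ideas enter the proof. The characteristics we select are exceptional in the manner of the slow points of Brownian motion (\cite{Kah}, \cite{Dav}). The selection is a discrete form of Newhouse's gap lemma \cite{New}, and the supply of admissible choices comes from a recursion familiar in fractal percolation \cite{CCD}. The monotonicity of the drift term of (\ref{mild}) with respect to the cone, and changes of measure, are already used in \cite{LM}.

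We end this section with three standard facts, on a bounded time interval. A random field $H$ is called \emph{causal} if $H(z)$ is measurable with respect to the restriction of $W$ to $C(z)$.
\begin{itemize}
\item[(A)] Let $\Theta$ be bounded, predictable and causal. The equation with drift $f_n(u)+\Theta$ has a unique continuous solution $\hat u$, given by Picard iteration. It is causal, and $\hat u=u^n$ on every cone in which $\Theta$ vanishes almost everywhere.
\item[(B)] If $H$ is predictable and $|H|\le g_1$, then $z\mapsto\int_{C(z)}H\,dW$ has a $1/3$-H\"older version. The moments of its H\"older norm are bounded independently of $H$.
\item[(C)] For every measurable set $\mathscr A$ of fields, $\p(\hat u\in\mathscr A)\le C\,\p(u^n\in\mathscr A)^{1/2}$. The constant depends on $\sup|\Theta|$, $g_0$, $J$ and the time horizon, but not on $n$. This follows from Girsanov's theorem applied to $\Theta/g(\hat u)$ and from the Cauchy--Schwarz inequality.
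\end{itemize}

\section{Descent along characteristics: a pathwise comparison}
This section is deterministic. Fix $h,\ell,A>0$ and set
\[
h_n=20^{-n}h,\qquad \eps=20^{-3}.
\]
A \emph{cell} of generation $n$ is an interval $[jh_n,(j+1)h_n]\subset[0,h]$ with $j$ an integer. It has $20$ \emph{children} of generation $n+1$. A family of cells is \emph{thick} if it contains $[0,h]$ and if each of its members has at least $18$ children in the family.

Let $F,G$ be continuous on $[0,\ell]$ and let $E$ be continuous on $[0,\ell]^2$, all three vanishing at the origin. With $\inf\emptyset=\infty$, define the passage times
\[
T(s)=\inf\{a:\ F(a)\le-s\},\qquad T'(s)=\inf\{b:\ G(b)\le-s\},\qquad s\ge0 .
\]
A cell $I=[s,s+|I|]$ is \emph{regular for $F$} if
\[
T(s+|I|)\le T(s)+A|I|^2<\infty
\]
and if $|E(a,b)-E(a',b)|\le\eps|I|$ for all $a,a'\in[T(s),T(s+|I|)]$ and all $b\in[0,\ell]$. Regularity for $G$ is defined in the same way, with $T'$ in place of $T$ and the two variables of $E$ exchanged.

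\begin{pro}\label{comp}
Let $\kappa A^2\le10^{-15}$, let $d$ be a bounded non negative measurable function on $[0,\ell]^2$, and put
\[
D(a,b)=\int_0^a\!\!\int_0^bd,\qquad v(a,b)=h+F(a)+G(b)+E(a,b)+D(a,b).
\]
Assume that $d\le\kappa v^{-3}$ on $\{v>0\}$. Assume also that there are a thick family of cells regular for $F$ and a thick family of cells regular for $G$. Then $v$ vanishes at some point of $[T(h_1),T(h)]\times[T'(h_1),T'(h)]$.
\end{pro}

{\it Proof}: We construct two nested sequences of cells, $I_n=[s_n,s_n+h_n]$ in the first family and $I_n'=[s_n',s_n'+h_n]$ in the second, starting from $I_0=I_0'=[0,h]$. Write
\[
a_n=T(s_n),\qquad b_n=T'(s_n'),\qquad v_n=v(a_n,b_n),
\]
\[
y_{n+1}=v_n-(s_{n+1}-s_n)-(s'_{n+1}-s'_n).
\]
Thus $y_{n+1}$ is the value that $v_{n+1}$ would take if $E$ and $D$ did not move. We shall ensure, for every $n\ge0$, that
\begin{equation}\label{H1}
s_{n+1}-s_n\ge h_{n+1},\qquad s'_{n+1}-s'_n\ge h_{n+1},\qquad \tfrac12h_{n+1}\le y_{n+1}<\tfrac32h_{n+1},
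\end{equation}
\begin{equation}\label{H2}
|v_{n+1}-y_{n+1}|\le3\eps h_n .
\end{equation}
Suppose that the cells have been chosen up to generation $n$, and that (\ref{H1}) and (\ref{H2}) hold for the indices smaller than $n$.

\smallskip
\emph{Choice of the next cells.} We have $8h_{n+1}\le v_n\le32h_{n+1}$. For $n=0$ this holds because $v_0=h$, and otherwise it follows from (\ref{H1}) and (\ref{H2}). Hence there is an integer $m\in[7,31]$ such that
\[
\tfrac12h_{n+1}\le v_n-mh_{n+1}<\tfrac32h_{n+1}.
\]
At least six pairs $(i,i')\in\{1,\dots,19\}^2$ satisfy $i+i'=m$. By thickness, at most four of them involve a child of $I_n$ or of $I_n'$ that is missing from its family. Take a remaining pair and set $s_{n+1}=s_n+ih_{n+1}$ and $s'_{n+1}=s'_n+i'h_{n+1}$. Then (\ref{H1}) holds for the index $n$.

\smallskip
\emph{A lower bound on $v$.} We claim that, for $0\le j\le n$,
\begin{equation}\label{low}
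v\ge\tfrac14h_{j+2}\qquad\text{on }[a_n,a_{n+1}]\times[b_j,b_{j+1}].
\end{equation}
Let $(a,b)$ belong to this rectangle, and compare it with $(a_j,b_j)$. We have $F(a)\ge-s_{n+1}$ and $G(b)\ge-s'_{j+1}$. Since $s_{n+1}\in I_j$ and $s'_{j+1}\in I_j'$, regularity gives $|E(a,b)-E(a_j,b_j)|\le2\eps h_j$. The increment of $D$ is non negative and may be dropped. Therefore
\[
v(a,b)\ge y_{j+1}-(s_{n+1}-s_{j+1})-2\eps h_j .
\]
If $j=n$, this and (\ref{H1}) give (\ref{low}). If $j<n$, then $s_{n+1}\in I_{j+2}$. Using $h_{j+2}\le s'_{j+2}-s'_{j+1}$, then (\ref{H1}) and (\ref{H2}), we obtain
\[
s_{n+1}-s_{j+1}\le(s_{j+2}-s_{j+1})+h_{j+2}\le v_{j+1}-y_{j+2}\le y_{j+1}+3\eps h_j-\tfrac12h_{j+2}.
\]
Hence $v(a,b)\ge\frac12h_{j+2}-5\eps h_j=\frac14h_{j+2}$, as claimed.

\smallskip
\emph{The Bessel bound.} By regularity, $b_{j+1}-b_j\le Ah_j^2$. So (\ref{low}) yields, for $a\in[a_n,a_{n+1}]$,
\begin{equation}\label{bes}
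\int_0^{b_{n+1}}d(a,b)\,db\le\sum_{j=0}^nAh_j^2\,\kappa\Big(\frac4{h_{j+2}}\Big)^3\le128\cdot20^6\,\frac{\kappa A}{h_n}.
\end{equation}
The same bound holds with the two variables exchanged. Since $a_{n+1}-a_n$ and $b_{n+1}-b_n$ are at most $Ah_n^2$,
\[
0\le D(a_{n+1},b_{n+1})-D(a_n,b_n)\le256\cdot20^6\,\kappa A^2h_n\le\eps h_n .
\]
Now $v_{n+1}-y_{n+1}$ is the sum of this increment and of the corresponding increment of $E$, which is at most $2\eps h_n$ in absolute value. This proves (\ref{H2}) and completes the induction.

The sequences $(a_n)$ and $(b_n)$ are non decreasing. For $n\ge1$ they lie in $[T(h_1),T(h)]$ and $[T'(h_1),T'(h)]$ respectively, and $v_n\to0$. Thus $v$ vanishes at their limit. $\hfill\blacksquare$

\begin{nota}
Since $v_n$ is of order $h_n$, inequality (\ref{bes}) is the rigorous form of (\ref{motiv}). At each stage of the descent the drift is at most a constant times $\kappa A/v_n$, and $1/A$ plays the role of the variance.
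\end{nota}

\section{Finiteness of the first hitting time}
\begin{teo}\label{hit}
For every $\lambda\ge0$ there is a number $\theta(\lambda)>0$, depending only on $\lambda$, with the following property. If $t>0$ satisfies
\[
K\le\lambda g_0\sqrt t\qquad\text{and}\qquad\overline c<\theta(\lambda)\,g_0^4\,t^2,
\]
then $\p(t<\tau\le t')>0$ for every $t'>t$.
\end{teo}

The proof uses two lemmas. The first is a version, on the cylinder, of the martingale property of stochastic integrals in the plane \cite{CW}. Fix $t>0$ and introduce the characteristic coordinates
\[
z(a,b)=(t+a+b,\ a-b).
\]
In these coordinates $\frac12\,ds\,dy=da\,db$. The first coordinate of a point $p=(s,y)$ is $\mathsf a(p)=(s+y-t)/2$. All filtrations are augmented in the usual way.

\begin{lem}\label{mart}
Let $\Gamma\subset\{0\le\mathsf a\le\ell\}$ be a bounded Borel subset of $\re_+\times\re$ that projects injectively on $\re_+\times\tor$. Put $\Gamma_a=\Gamma\cap\{\mathsf a\le a\}$, and let $\G_a$ be generated by the noise outside the projection of $\Gamma\setminus\Gamma_a$. Assume that, for every $p\in\Gamma$, the cone $C(p)$ meets no spatial translate of $\Gamma\setminus\Gamma_{\mathsf a(p)}$ by a multiple of $J$. If $H$ is bounded, continuous and causal, and if $\Gamma'\subset\Gamma$ is Borel, then
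\[
a\longmapsto\int_{\Gamma'\cap\Gamma_a}H\,dW
\]
is a continuous $(\G_a)$-martingale with bracket $\iint_{\Gamma'\cap\Gamma_a}H^2$.
\end{lem}

{\it Proof}: Tile the plane with small squares whose sides are characteristics. On each square $Q$, replace $H$ by its value at the earliest vertex $p_Q$, or by $0$ if that vertex has negative time. The new field is predictable, and its integral is $\sum_QH(p_Q)\,W(Q\cap\Gamma'\cap\Gamma_a)$. We have $C(p_Q)\subset C(p)$ for all $p\in Q$. By the assumption, $H(p_Q)$ is therefore $\G_a$-measurable as soon as $Q$ meets $\Gamma_a$. Hence the sum is a continuous martingale with the stated bracket. Let the mesh tend to zero and apply Doob's inequality. $\hfill\blacksquare$

\smallskip
The second lemma produces thick families. Let $\Hs$ be a $\sigma$-field. A family of events $(B_I)$, indexed by the cells, is called \emph{$q$-sparse} if
\[
\p(B_{I_1}\cap\dots\cap B_{I_m}\mid\Hs)\le q^m
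\]
whenever the cells $I_1,\dots,I_m$ have disjoint interiors.

\begin{lem}\label{sparse}
Let $0<q\le1$.
\begin{itemize}
\item[(i)] Let $F$ be adapted to a filtration $(\G_a)$ with $\Hs\subset\G_0$. If every cell $I=[s,s+|I|]$ satisfies $B_I\in\G_{T(s+|I|)}$ and $\p(B_I\mid\G_{T(s)})\le q$, then $(B_I)$ is $q$-sparse.
\item[(ii)] If $k$ families $(B_I^j)$ are $q$-sparse, then $(\bigcup_jB_I^j)$ is $kq^{1/k}$-sparse.
\item[(iii)] Let $(B_I)$ be $q$-sparse with $q\le10^{-2}$. With probability at least $1-2q$ given $\Hs$, there is a thick family of cells $I$ for which $B_I$ does not occur.
\end{itemize}
\end{lem}

{\it Proof}: For (i), order the cells from left to right and condition successively at their passage times.

For (ii), there are $k^m$ ways to assign an index $j$ to each of $m$ cells. In each assignment some index is used at least $m/k$ times, so the corresponding event has conditional probability at most $q^{m/k}$.

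For (iii), let the \emph{blocked} cells form the smallest class that contains every $I$ for which $B_I$ occurs and every cell having three blocked children. If $[0,h]$ is not blocked, the unblocked cells form the required family. If it is blocked, there is a finite tree of cells rooted at $[0,h]$ in which every inner vertex has exactly three children and $B_I$ occurs at every leaf $I$. The leaves have disjoint interiors. Let $\Sigma_n$ be the sum of $q^{\#\text{leaves}}$ over all trees of this shape with depth at most $n$. Then
\[
\Sigma_0=q,\qquad \Sigma_{n+1}=q+\binom{20}{3}\Sigma_n^3 .
\]
Since $8\binom{20}3q^2\le1$, induction gives $\Sigma_n\le2q$ for all $n$. $\hfill\blacksquare$

\smallskip
We now turn to the proof of Theorem \ref{hit}.

\subsection{Choice of the constants}
Let $\beta$ be a standard Brownian motion. By the law of the iterated logarithm, there is $A_0=A_0(\lambda)$ such that
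\begin{equation}\label{A0}
\p\big(\beta_r>-1-(\lambda+1)\sqrt r\ \text{ for all }r\le A_0\big)\le10^{-6}.
\end{equation}
Define $\theta(\lambda)=10^{-15}/(4A_0^2)$. Let $t<t'$ be as in the theorem and put
\[
A=\frac{2A_0}{g_0^2t},\qquad\kappa=10^{-15}A^{-2}=\theta(\lambda)g_0^4t^2 .
\]
Since $\overline c<\kappa$, there is $r_0>0$ such that $f(r)\le\kappa r^{-3}$ for $0<r<r_0$.

Split $[0,t']$ into intervals $\Delta_1,\dots,\Delta_k$ of length at most $J/4$. Define $\eps',q_1,\eta>0$ by
\[
\eps'=\frac{\eps}{k+2},\qquad(k+1)\,q_1^{1/(k+1)}=10^{-6},\qquad\frac{16\eta^2JA}{\eps'^2}=q_1 .
\]

\subsection{Freezing the noise coefficient}
We first check that $\p(\tau>t')>0$. Add a constant $\Theta>0$ to the drift. By (B) there is $C_1$, independent of $\Theta$ and $n$, such that with probability at least $1/2$,
\[
\hat u(s,y)\ge\min u_0-\|u_1\|_\infty s-C_1s^{1/3}+\Theta s^2/2\qquad\text{on }[0,t']\times\tor .
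\]
For large $\Theta$, the right-hand side exceeds $\frac12\min u_0$. By (C) with $1/n<\frac12\min u_0$, we get $\p(\tau>t')>0$.

The space of continuous functions from $[0,t']\times\tor$ to $[g_0,g_1]$ is separable. Hence there are an integer $N>1/r_0$ and a \emph{deterministic} function $\gamma$ in this space such that the event
\[
\Omega_0=\big\{1/N<u^N<N\ \text{ and }\ |g(u^N)-\gamma|\le\eta\ \text{ on }[0,t']\times\tor\big\}
\]
has positive probability. On $\Omega_0$ we have $u^n=u^N$ up to time $t'$, for all $n\ge N$. Let $H$ be $g(u^N)-\gamma$ truncated to $[-\eta,\eta]$. This field is continuous and causal, and $g(u^N)=\gamma+H$ on $\Omega_0$.

\subsection{The forced solution}
Let $0<h<1/N$ and $\ell=2Ah^2$. We take $h$ so small that $\ell\le J/4$ and $t+2\ell\le t'$. Further smallness conditions on $h$ will appear below, and none of them will involve the parameters $\rho$ and $n$ introduced next. Put $z_0=z(0,0)$ and
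\[
S_a=C(z(a,0))\setminus C(z_0),\qquad S'_b=C(z(0,b))\setminus C(z_0),\qquad R=z([0,\ell]^2).
\]
The strip $S_a$ lies in $\{0<\mathsf a\le a\}$. Its section at a time $s\le t$ is an interval of length $2a$, and its later sections are shorter. In particular, each of $S_\ell$, $S'_\ell$ and $R$ projects injectively on the cylinder. Moreover, up to null sets, the translates of $R$ do not meet the cones $C(z(\ell,0))$ and $C(z(0,\ell))$. Indeed $R\subset\{s\ge t,\ |y|\le\ell\}$, while these cones lie in $\{|y|\le2\ell\}$ at times $s\ge t$.

Let $0<\rho<\ell$ and $n>N$. Define
\[
\Lambda=\big(u^N(z_0)\wedge N-h\big)_+,\qquad\Theta=-\Lambda\rho^{-2}\,{\bf 1}_{z([0,\rho]^2)},
\]
with $\Theta$ extended periodically. This forcing is bounded and causal. Let $\hat u$ be the solution with drift $f_n(\hat u)+\Theta$. By (A), it agrees with $u^n$ up to time $t$ and on the two cones above.

Form the rectangular increment of the mild equation for $\hat u$ over $z([0,a]\times[0,b])$. The free wave $w$ cancels, and only the integrals over this rectangle remain. On the two lower sides of the rectangle, use the mild equation for $u^N$. With $\pi(a)=\min(a/\rho,1)$, we find that on $\Omega_0$, for $(a,b)\in[0,\ell]^2$,
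\begin{equation}\label{dec}
\begin{split}
v(a,b)&:=\hat u(z(a,b))-\Lambda\big(1-\pi(a)\pi(b)\big)\\
&\phantom{:}=h+F(a)+G(b)+E(a,b)+D(a,b).
\end{split}
\end{equation}
The terms are as follows. The main terms are
\[
F(a)=\varphi(a)+Z(a),\qquad\varphi(a)=w(z(a,0))-w(z_0),\qquad Z(a)=\frac12\int_{S_a}\gamma\,dW,
\]
and the analogous function $G(b)$, built on $z(0,b)$ and $S'_b$. The singular term $D$ is the double primitive of
\[
d=f_n(\hat u)\,{\bf 1}_{\{\hat u<r_0\}} .
\]
The error is
\[
E(a,b)=\sum_{j=1}^k\big(E_j(a)+E_j'(b)\big)+E_*(a,b)+V(a,b),
\]
where
\[
E_j(a)=\frac12\int_{S_a\cap(\Delta_j\times\re)}H\,dW,\qquad E_*(a,b)=\frac12\int_{z([0,a]\times[0,b])}g(\hat u)\,dW,
\]
the process $E_j'$ is defined like $E_j$ on $S'_b$, and
\[
V(a,b)=\frac12\iint_{S_a\cup S'_b}f_N(u^N)\,ds\,dy+\int_0^a\!\!\int_0^bf_n(\hat u)\,{\bf 1}_{\{\hat u\ge r_0\}} .
\]

Two properties will be needed. First, $\hat u\ge v$, so that $d\le\kappa v^{-3}$ on $\{v>0\}$. Second, $V$ is Lipschitz in each variable with the deterministic constant $C_2=(t'+J)\sup_{r\ge1/N}f(r)$. We require that $C_2Ah\le\eps'$.

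\subsection{Most cells are regular}
Let $\Hs_h$ be generated by the noise outside the projection of $S_\ell\cup S'_\ell\cup R$. Sparseness will refer to this $\sigma$-field. For a cell $I=[s,s+|I|]$, write
\[
\Pi_I=\big[T(s),\ T(s+|I|)\wedge(T(s)+A|I|^2)\big].
\]
If $T(s)\le\ell/2$, then $\Pi_I\subset[0,\ell]$. We introduce the events
\begin{align*}
B_I^0&=\{T(s)\le\ell/2,\ \ T(s+|I|)>T(s)+A|I|^2\},\\
B_I^j&=\{T(s)\le\ell/2,\ \ \operatorname{osc}_{\Pi_I}E_j>\eps'|I|\},\qquad1\le j\le k,\\
B_I^*&=\{T(s)\le\ell/2,\ \ \textstyle\sup_{b\le\ell}\operatorname{osc}_{\Pi_I}E_*(\cdot,b)>\eps'|I|\}.
\end{align*}
Each of these families is handled by Lemma \ref{sparse} (i), in its own filtration.

\smallskip
\emph{The events $B_I^0$.} Let $\G_a$ be generated by the noise outside $S_\ell\setminus S_a$. Since $\gamma$ is deterministic, $Z$ is a continuous martingale in this filtration, and
\[
\frac{d\langle Z\rangle_a}{da}\ge\sigma^2:=\frac{g_0^2t}{2}.
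\]
Also,
\[
\varphi(a)=\frac{u_0(t+2a)-u_0(t)}2+\frac12\int_t^{t+2a}u_1 .
\]
We have $K/\sqrt2\le\lambda\sigma$. So, for small $h$, $|\varphi(a)-\varphi(a')|\le(\lambda+1)\sigma|a-a'|^{1/2}$ on $[0,\ell]$. On $B_I^0$ it follows that
\[
Z(T(s)+r)-Z(T(s))>-|I|-(\lambda+1)\sigma\sqrt r\qquad\text{for all }r\le A|I|^2 .
\]
Write the left-hand side as a time-changed Brownian motion, whose clock at time $r$ is at least $\sigma^2r$. Since $\sigma^2A=A_0$, scaling and (\ref{A0}) give $\p(B_I^0\mid\G_{T(s)})\le10^{-6}$. Thus $(B^0_I)$ is $10^{-6}$-sparse.

\smallskip
\emph{The events $B_I^j$.} Lemma \ref{mart} applies to $\Gamma=S_\ell\cap(\Delta_j\times\re)$. Indeed, if $p\in\Gamma$, then on $C(p)\cap(\Delta_j\times\re)$ we have $-J/4<\mathsf a\le\mathsf a(p)$. On the translates of $\Gamma\setminus\Gamma_{\mathsf a(p)}$, on the other hand, $\mathsf a$ takes its values in $(\mathsf a(p),J/4]+(J/2)\mathbb Z$, and these two ranges are disjoint.

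In the filtration of the lemma, $F$ is adapted and $E_j$ is a martingale whose bracket grows at rate at most $\eta^2J$. Doob's inequality gives
\[
\p(B_I^j\mid\G_{T(s)})\le\frac{16\,\eta^2J\,A|I|^2}{\eps'^2|I|^2}=q_1 .
\]
Thus $(B_I^j)$ is $q_1$-sparse.

\smallskip
\emph{The events $B_I^*$.} Lemma \ref{mart} also applies to $\Gamma=R$, and now $F$ is $\G_0$-measurable. For $b<b'$, the process $E_*(\cdot,b')-E_*(\cdot,b)$ is a martingale whose bracket grows at rate at most $g_1^2(b'-b)$. On $\{T(s)\le\ell/2\}$, let $X_b$ denote the function $E_*(\cdot,b)-E_*(T(s),b)$ on $\Pi_I$. The Burkholder--Davis--Gundy inequality gives
\[
\e\big[\|X_{b'}-X_b\|_\infty^4\mid\G_{T(s)}\big]\le Cg_1^4A^2|I|^4(b'-b)^2 .
\]
Since $X_0=0$, Kolmogorov's chaining yields
\[
\e\Big[\sup_{b\le\ell}\|X_b\|_\infty^4\ \Big|\ \G_{T(s)}\Big]\le Cg_1^4A^2|I|^4\ell^2,
\]
with an absolute constant $C$. Hence $\p(B_I^*\mid\G_{T(s)})\le Cg_1^4A^2\ell^2/\eps'^4$. This is at most $q_1$ for small $h$, and then $(B_I^*)$ is $q_1$-sparse.

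\smallskip
By Lemma \ref{sparse} (ii) and the choice of $q_1$, the union of the last $k+1$ families is $10^{-6}$-sparse. Its union with $(B_I^0)$ is therefore $10^{-2}$-sparse. By Lemma \ref{sparse} (iii), with probability at least $0.98$ given $\Hs_h$, there is a thick family of cells for which none of these events occurs.

All the cells of this family are regular for $F$. Indeed, the family contains $[0,h]$, so $T(h)\le Ah^2=\ell/2$. Each of its cells then satisfies $T(s+|I|)\le T(s)+A|I|^2$. The oscillation of $E(\cdot,b)$ on $[T(s),T(s+|I|)]$ is at most
\[
(k+1)\eps'|I|+C_2A|I|^2\le\eps|I| .
\]

The same argument, with $y$ changed into $-y$, applies to $G$. Let $\Omega_1$ be the event that both thick families exist. We have proved that, for small $h$ and for all $\rho$ and $n$,
\begin{equation}\label{O1}
\p(\Omega_1^c\mid\Hs_h)\le0.04 .
\end{equation}

\subsection{End of the proof}
As $h\downarrow0$, the sets $S_\ell\cup S_\ell'\cup R$ decrease to a null set. So $\Hs_h$ increases to the $\sigma$-field of the whole noise, and $\p(\Omega_0\mid\Hs_h)\to{\bf 1}_{\Omega_0}$ in $L^1$. By (\ref{O1}),
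\[
\p(\Omega_0\cap\Omega_1^c)\le0.04\,\p(\Omega_0)+\e\big|{\bf 1}_{\Omega_0}-\p(\Omega_0\mid\Hs_h)\big| .
\]
Fix $h$ so small that all the previous conditions hold and the right-hand side is at most $\p(\Omega_0)/4$. The functions $F$ and $G$ are continuous and do not depend on $\rho$ or $n$. We can therefore fix $\rho$ such that
\[
\p\big(T(h_1)\wedge T'(h_1)\le\rho\big)\le\p(\Omega_0)/4 .
\]

For every $n>N$, the event $\Omega_0\cap\Omega_1\cap\{T(h_1)\wedge T'(h_1)>\rho\}$ then has probability at least $\p(\Omega_0)/2$. On this event, Proposition \ref{comp} applies to (\ref{dec}) and gives a zero $(a,b)$ of $v$ with $a,b>\rho$. There $\pi(a)\pi(b)=1$, so $\hat u(z(a,b))=0$. On the same event $\hat u>1/N$ up to time $t$. Hence the first time at which $\min_x\hat u\le1/n$ belongs to $(t,t']$.

The bound $|\Theta|\le N\rho^{-2}$ does not depend on $n$. So (C) gives a constant $p_0>0$ such that
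\[
\p(t<\tau_n\le t')\ge p_0\qquad\text{for all }n>N .
\]
With probability at least $p_0$, the inequalities $t<\tau_n\le t'$ thus hold for infinitely many $n$. Since $\tau_n$ increases to $\tau$, we then have $t<\tau\le t'$. $\hfill\blacksquare$

\begin{nota}
When $t$ is large compared with $J$, the strip $S_\ell$ winds around the cylinder, and $g(u)$ on one turn depends on the whole of the previous turns. The full stochastic integral over $S_a$ then need not be a martingale in $a$. This is why we froze $g(u)$ and gave each $E_j$ its own filtration. By the next theorem, large times cannot be avoided at the critical exponent.
\end{nota}

\section{A lower bound on the hitting time}
\begin{teo}\label{wait}
If $t>0$ satisfies $\underline c^{\,1/4}>8g_1\sqrt t+2K$, then $\tau>t$ almost surely.
\end{teo}

{\it Proof}: Put
\[
M(z)=\frac12\int_{C(z)}g(u(s,y))\,{\bf 1}_{\{s<\tau\}}\,W(ds,dy),\qquad X=w+M .
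\]
These fields are defined at all times, and $M$ is $1/3$-H\"older by (B). Before $\tau$ we have $u=X+\mathscr D$, where $\mathscr D(z)=\frac12\iint_{C(z)}f(u)$.

For a point $z$ with time coordinate at least $2r$, let
\[
Q_r(z)=\{z-(a+b,a-b):\ 0\le a,b\le r\},\qquad z_r=z-(2r,0).
\]
Let $\nu_{z,r}$ be the probability measure that gives mass $1/4$ to $z_r$ and spreads mass $3/4$ uniformly over $Q_r(z)$. For a continuous field $Y$, write
\[
\xi_r(Y,z)=\int\big(Y(p)-Y(z)\big)\,\nu_{z,r}(dp).
\]
We show that $\xi_r(X,z)$ must be large at all small scales when $z$ is a zero, and that no point has this property.

\smallskip
\emph{Behaviour at a zero.} Choose $c_1<\underline c$ with $c_1^{1/4}>8g_1\sqrt t+2K$, and $r_1>0$ such that $f(r)\ge c_1r^{-3}$ for $r\le r_1$. On $\{\tau\le t\}$, for every large $n$ there is a point $z$ at time $\tau_n$ with $u(z)=1/n$. Since $\mathscr D(p)\le\mathscr D(z)$ on $C(z)$,
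\[
0<u(p)\le\frac1n+X(p)-X(z),\qquad p\in Q_r(z).
\]
The right-hand side is at most $r_1$ if $n$ is large and $r$ is below a random threshold that does not depend on $n$. Let $\overline X$ be the average of $X(p)-X(z)$ over $Q_r(z)$. Jensen's inequality and $u(z_r)>0$ give
\[
c_1r^2\Big(\frac1n+\overline X\Big)^{-3}\le\frac12\iint_{Q_r(z)}f(u)\le\mathscr D(z)-\mathscr D(z_r)\le\frac1n+X(z_r)-X(z).
\]
Since $x^3y\le(\frac34x+\frac14y)^4$ for positive $x$ and $y$, we deduce that
\[
c_1^{1/4}\sqrt r\le\frac1n+\xi_r(X,z).
\]
Let $n\to\infty$ along a subsequence for which the points $z$ converge to some $z^*\in(0,t]\times\tor$. The formula for $w$ shows that $|\xi_r(w,z^*)|\le(2K+o(1))\sqrt r$. Consequently, on $\{\tau\le t\}$,
\begin{equation}\label{fast}
\liminf_{r\downarrow0}\frac{\xi_r(M,z^*)}{\sqrt r}\ge c_1^{1/4}-2K>8g_1\sqrt t .
\end{equation}

\smallskip
\emph{No point behaves in this way.} Fix an integer $j_0\ge1$ with $2\cdot4^{-j_0}<\min(J,t)$. For $z\in[2\cdot4^{-j_0},t]\times\tor$, put
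\[
\Xi_n(z)=\sum_{j=j_0}^n2^j\,\xi_{4^{-j}}(M,z).
\]
This is the stochastic integral of $\frac12g(u){\bf 1}_{\{s<\tau\}}$ times a deterministic kernel. Before periodisation, the kernel is bounded in absolute value by $\sum_j2^j{\bf 1}_{C(z)\setminus C(z_{4^{-j}})}$.

At each time, $C(z)\setminus C(z_r)$ is covered by two intervals of length $2r$, one at each end of the section of $C(z)$. The intervals at a given end are nested, and they project injectively on $\tor$. For each end, the square of the corresponding sum has spatial integral at most
\[
\sum_{i,j=j_0}^n2^{i+j}\cdot2\cdot4^{-\max(i,j)}=2\sum_{i,j=j_0}^n2^{-|i-j|}\le6n .
\]
So $\Xi_n(z)$ is the terminal value of a continuous martingale in time whose bracket is at most $\frac14g_1^2\cdot4\cdot6nt=6g_1^2tn$. The exponential martingale inequality gives
\[
\p\big(\Xi_n(z)\ge8g_1\sqrt t\,n\big)\le e^{-16n/3}.
\]

A grid of mesh $2^{-3n}$ has $O(64^n)$ points, and $64<e^{16/3}$. By the Borel--Cantelli lemma, almost surely $\Xi_n<8g_1\sqrt t\,n$ on this grid for all large $n$. Since $M$ is $1/3$-H\"older and $\sum_{j\le n}2^j\le2^{n+1}$, the value of $\Xi_n$ at any point differs from its value at the nearest grid point by a quantity that is bounded uniformly in $n$. Hence, almost surely and for every $j_0$,
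\[
\limsup_{n\to\infty}\frac1n\sup_z\Xi_n(z)\le8g_1\sqrt t .
\]
This is incompatible with (\ref{fast}). Therefore $\p(\tau\le t)=0$. $\hfill\blacksquare$

\section{Power drifts}
\begin{cor}\label{power}
Let $f(r)=cr^{-\alpha}$ with $c,\alpha>0$. Then $\p(\tau<\infty)>0$ if and only if $\alpha\le3$. More precisely:
\begin{itemize}
\item[(i)] If $\alpha<3$, then $\p(t<\tau\le t')>0$ for all $0\le t<t'$.
\item[(ii)] If $\alpha=3$, then $\p(t<\tau\le t')>0$ for all sufficiently large $t$ and all $t'>t$. If moreover $K=0$, then
\[
\frac{\sqrt c}{64\,g_1^2}\le\operatorname{ess\,inf}\tau\le\frac{\sqrt c}{\sqrt{\theta(0)}\,g_0^2}.
\]
\item[(iii)] If $\alpha>3$, then $\tau=\infty$ almost surely.
\end{itemize}
\end{cor}

{\it Proof}: If $\alpha<3$, then $\overline c=0$, and Theorem \ref{hit} applies to every $t>0$ with $\lambda=K/(g_0\sqrt t)$. The case $t=0$ follows. If $\alpha=3$, then $\overline c=\underline c=c$, and Theorem \ref{hit} applies with $\lambda=1$ when $t$ is large. For $K=0$, the upper bound in (ii) is Theorem \ref{hit} with $\lambda=0$, and the lower bound is Theorem \ref{wait}. If $\alpha>3$, then $\underline c=\infty$, and Theorem \ref{wait} applies to every $t$. $\hfill\blacksquare$

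\begin{note}
1/ Part (iii), and the positivity of $\p(\tau<\infty)$ for $\alpha<1$, are due to Lin and Mueller \cite{LM}. The new content is the range $1\le\alpha\le3$ and the information on the support of $\tau$.

2/ The same proof shows that, whenever $r^3f(r)$ has a limit in $[0,\infty]$ at zero, $\p(\tau<\infty)>0$ if and only if this limit is finite. For instance, a drift equal to $r^{-3}\log\log(1/r)$ near zero keeps the solution positive for ever, whereas no constant multiple of $r^{-3}$ does.

3/ The waiting time has a simple explanation. The wave equation does not dissipate the roughness brought by the noise, so the local variance of $u$ grows linearly in time. The effective strength of the critical repulsion is then of order $c/t^2$.

4/ Two questions are not answered here. We do not decide when $\p(\tau<\infty)$ equals $1$, and we do not compute the waiting time exactly. For $g\equiv1$, a formal local equilibrium argument suggests that the low values of $u(t,\cdot)$ behave like those of a Bessel process of dimension $2+\sqrt{1+16c/t^2}$, and that zeros appear when this dimension drops below $4$. This would give $t_c=4\sqrt{c/3}$, which we state only as a conjecture.
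\end{note}

\end{document}
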